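\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\p}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ex}{ex}

\title{The Exact Planar Tur\'an Numbers of $\Theta_6$ and $\Theta_6^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar Tur\'an number $\ex_{\p}(n,\F)$ is the largest size of a planar graph on $n$ vertices with no subgraph in $\F$. The family $\Theta_6$ consists of the two graphs formed by a $6$-cycle and a chord, and $\Theta_6^2$ is the one that contains a triangle. Ghosh, Gy\H{o}ri, Paulos, Xiao and Zamora proved that $\ex_{\p}(n,\Theta_6)\le\frac{18n-48}{7}$ for $n\ge14$, with equality infinitely often. For $\Theta_6^2$ alone, the best known bound is $\frac{18n-36}{7}$.

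We determine both numbers for every $n$ and show that they are equal. For $n\ge14$ the value is $\lfloor\frac{18n-48}{7}\rfloor-1$ if $7$ divides $n$, or if $n\equiv4,5\pmod 7$ and $\lceil\frac{n+9}{7}\rceil$ is not of the form $a^2+ab+b^2$. In all other cases it is $\lfloor\frac{18n-48}{7}\rfloor$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we call them multigraphs. For $k\ge4$, the family $\Theta_k$ consists of the $k$-cycles with one chord. Thus $\Theta_6=\{\Theta_6^1,\Theta_6^2\}$, where the chord joins opposite vertices of the cycle in $\Theta_6^1$, and vertices at distance two in $\Theta_6^2$. A graph is \emph{$\F$-free} if none of its subgraphs belongs to the family $\F$.

The classical extremal problem asks how many edges an $\F$-free graph of order $n$ can have. Tur\'an~\cite{turan} solved it for cliques, and the Erd\H{o}s--Stone--Simonovits theorem~\cite{es2,es1} solves it asymptotically when no member of $\F$ is bipartite. Dowden~\cite{dowden} posed the problem for planar graphs.

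\begin{definition}
The \textbf{planar Tur\'an number} $\ex_{\p}(n,\F)$ is the largest number of edges among the $\F$-free planar graphs of order $n$. For a single graph $F$ we write $\ex_{\p}(n,F)$.
\end{definition}

Upper bounds attained for infinitely many $n$ are known for $C_4$ and $C_5$~\cite{dowden}, for $C_6$~\cite{c6}, for $C_7$~\cite{glz,swy}, and for $\Theta_4$ and $\Theta_5$~\cite{lan}. Lan, Shi and Song~\cite{lan} also showed that $\ex_{\p}(n,\Theta_6)\le\frac{18}{7}(n-2)$ for $n\ge 6$. Ghosh, Gy\H{o}ri, Paulos, Xiao and Zamora found the best additive constant.

\begin{theorem}[\cite{theta6}]\label{old}
If $n\ge14$, then $\ex_{\p}(n,\Theta_6)\le\frac{18n-48}{7}$. Equality holds for infinitely many $n$.
\end{theorem}

They also conjectured the values for the two individual graphs up to $O(1)$. Guan, Gy\H{o}ri, Luong-Le, Wang and Yang confirmed this conjecture.

\begin{theorem}[\cite{guan}]\label{guan}
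Let $n\ge6$.
\begin{enumerate}
\item $\ex_{\p}(n,\Theta_6^1)\le\frac{45}{17}(n-2)$, with equality for infinitely many $n$.
\item $\ex_{\p}(n,\Theta_6^2)\le\frac{18}{7}(n-2)$, and $\ex_{\p}(n,\Theta_6^2)\ge\frac{18n-48}{7}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

To our knowledge these are the best results so far. The recent paper~\cite{chen} treats the variant in which $K_4$ is forbidden as well.

We determine $\ex_{\p}(n,\Theta_6)$ and $\ex_{\p}(n,\Theta_6^2)$ for all $n$. A positive integer is \emph{Loeschian} if it equals $a^2+ab+b^2$ for some integers $a,b$. Most of the work lies in the first of the following two theorems.

\begin{theorem}\label{core}
Let $G$ be a $2$-connected $\Theta_6^2$-free planar graph with $n\ge6$ vertices and $\delta(G)\ge3$, and put $D=18n-7e(G)$.
\begin{enumerate}
\item $D\ge48$, unless $n=8$ and $D=46$.
\item Suppose that $n\ge12$. Then $D\ne49$. If $D=48$, then $\frac{n+9}{7}$ is Loeschian. If $D=51$, then $\frac{n+10}{7}$ is Loeschian.
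\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
For all $n\ge14$,
\[
\ex_{\p}(n,\Theta_6)=\ex_{\p}(n,\Theta_6^2)=\frac{18n-\mu(n)}{7},
\]
where
\[
\mu(n)=\begin{cases}
56,\ 53,\ 50,\ 54,\ 52&\text{if $n\equiv0,\,1,\,2,\,3,\,6\pmod7$, respectively,}\\
51&\text{if $n\equiv4\pmod7$ and $\frac{n+10}{7}$ is Loeschian,}\\
58&\text{if $n\equiv4\pmod7$ and $\frac{n+10}{7}$ is not Loeschian,}\\
48&\text{if $n\equiv5\pmod7$ and $\frac{n+9}{7}$ is Loeschian,}\\
55&\text{if $n\equiv5\pmod7$ and $\frac{n+9}{7}$ is not Loeschian.}
\end{cases}
\]
For $1\le n\le13$, both numbers equal $c(n)$, where $c(4q+r+1)=9q+\binom{r+1}{2}$ for $q\ge0$ and $0\le r\le3$.
\end{theorem}

So the bound of Theorem~\ref{old} already holds when only $\Theta_6^2$ is forbidden, which closes the gap in Theorem~\ref{guan}(2). Moreover, even after rounding down, that bound is too large for a set of integers $n$ of density $3/7$ (see Section~\ref{last}). Our proofs do not use Theorems~\ref{old} and~\ref{guan}.

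We write $v(G)$, $e(G)$, $f(G)$ and $\delta(G)$ for the numbers of vertices, edges and faces of $G$ and for its minimum degree, and we put
\[
D(G)=18v(G)-7e(G).
\]
Plane graphs are drawn on the sphere, and $|F|$ is the length of a face $F$. The graph $K_5^-$ is $K_5$ minus an edge, and $W_4$ is the wheel with four spokes.

\section{Extremal Construction}

As in~\cite{theta6}, where a construction of Dowden~\cite{dowden} is adapted, we glue copies of $K_5^-$ and $W_4$ at single vertices. We allow more general gluing patterns, in order to reach every $n$.

\begin{definition}
Let $M$ be a connected plane multigraph with all degrees $2$ or $3$, in which each vertex of degree $2$ is labelled \textbf{light} or \textbf{heavy}. Give weight $2$ to the heavy vertices and weight $1$ to all other vertices. We call $M$ a \textbf{frame} if every cycle has total weight at least $6$. Its \textbf{type} is $(t,j,w)$ if it has $t$ vertices of degree $3$, $j$ light vertices and $w$ heavy vertices.
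\end{definition}

\begin{lemma}\label{assemble}
A frame of type $(t,j,w)$ gives a $\Theta_6$-free planar graph $G$ with $v(G)=\frac72t+4(j+w)$ and $D(G)=9j+16w$.
\end{lemma}

\begin{proof}
A frame $M$ has no loops or parallel edges. Place a new vertex, called a \emph{terminal}, on each edge of $M$. Replace each vertex $x$ of $M$ by a five-vertex graph $G_x$ that contains the terminals next to $x$, as follows.
\begin{itemize}
\item If $x$ is heavy, $G_x$ is a $W_4$ with the two terminals opposite on its rim.
\item Otherwise $G_x$ is a $K_5^-$ with the two or three terminals on its outer triangle.
\end{itemize}
The result is a plane graph $G$ with $(\frac32t+j+w)+2t+3(j+w)$ vertices and $9t+9j+8w$ edges. This gives both formulas.

Let $C$ be a $6$-cycle of $G$. It does not fit in one $G_x$, so it splits into at least two maximal paths, each lying in some $G_x$ and ending at terminals. Two such paths in the same $G_x$ would need four terminals. Hence the corresponding vertices $x$ form a cycle of $M$.

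The distance in $G_x$ between two terminals is the weight of $x$, and the cycle of $M$ has weight at least $6$. So each of our paths is a shortest path in its $G_x$. It is therefore induced, and it has no terminal in its interior. It follows that every $G_x$ meets $V(C)$ in the vertices of one such path or not at all. Since every edge of $G$ lies in some $G_x$, the cycle $C$ has no chord.
\end{proof}

A \emph{$(2,6)$-map} is a connected cubic plane multigraph with three faces of length $2$, called digons, and all other faces of length $6$. The next lemma is classical; see Gr\"unbaum and Zaks~\cite{gz}, and Thurston~\cite{thurston} for the geometric point of view. We include a proof.

\begin{lemma}\label{hex}
A $(2,6)$-map with $2N$ vertices exists if and only if $N$ is Loeschian.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. The Loeschian numbers are the values $|\alpha|^2$ with $0\ne\alpha\in\Z[\omega]$. Consider the regular hexagonal tiling of $\mathbb{C}$ whose set of centres is $\Z[\omega]$.

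Let $N=|\alpha|^2$. The maps $z\mapsto\omega^kz+\lambda$ with $\lambda\in(1-\omega)\alpha\Z[\omega]$ form a group of symmetries of the tiling. Its centres of rotation are the points of $\alpha\Z[\omega]$. They are centres of hexagons, and they form three orbits. The quotient by the translations is a torus with $3N$ hexagons and $6N$ vertices. Hence the quotient by the whole group is a sphere carrying a $(2,6)$-map with $2N$ vertices.

Conversely, take a $(2,6)$-map with $2N$ vertices, and pass to the cyclic triple cover of the sphere branched at one point in each digon. We get a cubic map with $6N$ vertices, $9N$ edges and $3N$ faces, all hexagons, so the surface is a torus. Make each face a regular hexagon. The universal cover is then the tiling above, and we may assume that $0$ lies over a branch point. The torus is $\mathbb{C}/L$, where $L$ is a subgroup of $\Z[\omega]$ of index $3N$.

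A deck transformation of order three lifts to $z\mapsto\omega z$, so $\omega L=L$. Thus $L$ is an ideal of the principal ideal domain $\Z[\omega]$, say $L=(\alpha')$ with $|\alpha'|^2=3N$. The prime $1-\omega$ has norm $3$ and is an associate of its conjugate, so it divides $\alpha'$. Therefore $N=|\alpha'/(1-\omega)|^2$.
\end{proof}

\begin{lemma}\label{frameA}
For each Loeschian number $N\ge3$ there is a frame of type $(2N-6,0,3)$.
\end{lemma}

\begin{proof}
Let $Y$ be a $(2,6)$-map with $2N$ vertices. Its faces are even, so it is bipartite, and a cubic bipartite multigraph has no bridge.

Let $C$ be a cycle of $Y$. Choose a side of $C$ that contains $d\le1$ digons, and let $i$ be the number of vertices of $C$ whose third edge enters that side. By Euler's formula, the sum of $6-|F|$ over the faces on that side is $6+2i-|C|$. Hence $|C|=6-4d+2i$. If $|C|<6$, then $d=1$ and $i\le1$. The case $i=1$ would give a bridge. So $i=0$, and $C$ bounds a digon.

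The digons are vertex-disjoint because $Y$ has more than two vertices. Contract each of them to a heavy vertex. A cycle of weight $\ell$ in the resulting multigraph comes from a cycle of length $\ell$ in $Y$ that bounds no digon, so $\ell\ge6$.
\end{proof}

\begin{lemma}\label{frameB}
For each $k\ge2$ there is a frame of type $(2k-4,2,2)$.
\end{lemma}

\begin{proof}
For $k=2$, take a $4$-cycle with two heavy and two light vertices. For $k\ge3$, let $T_k$ be the graph on $v_1,\dots,v_k$ in which $v_iv_{i'}$ is an edge when $1\le|i-i'|\le3$. It is a plane triangulation, as we see by inserting each $v_i$ with $i\ge4$ in a face bounded by $v_{i-3}v_{i-2}v_{i-1}$. Its dual is cubic and has $2k-4$ vertices. Subdivide the edges dual to $v_1v_2$ and $v_{k-1}v_k$ with one heavy vertex each. Subdivide the edges dual to $v_1v_3$ and $v_{k-2}v_k$ with one light vertex each; when $k=3$, both go on the same edge.

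Let $X_k$ be $T_k$ with two extra copies of each of $v_1v_2$ and $v_{k-1}v_k$, and one extra copy of each of $v_1v_3$ and $v_{k-2}v_k$. By planar duality, the weight of any cycle in our subdivided graph is the size of an edge cut of $X_k$. So it suffices to show that every edge cut of $X_k$ has size at least $6$.

This holds for $X_3$, which is a triangle with tripled edges. Let $k\ge4$. The vertex $v_1$ has degree $6$, and three of its edges go to $v_2$. Hence a cut either isolates $v_1$ and has size $6$, or does not grow when $v_1$ is put on the same side as $v_2$. Identifying $v_1$ with $v_2$ and deleting the loops gives $X_{k-1}$, so we are done by induction.
\end{proof}

\begin{theorem}\label{lower}
For each $n\ge14$ there is a $\Theta_6$-free planar graph $G$ on $n$ vertices with $D(G)=\mu(n)$. For each $n\ge1$ there is one with $c(n)$ edges.
\end{theorem}

\begin{proof}
Write $n=4q+r+1$ with $0\le r\le 3$. Gluing $q$ copies of $K_5^-$ and one $K_{r+1}$ at a common vertex gives a planar graph with $c(n)$ edges and no $6$-cycle. For $n=17$ it has $D=54=\mu(17)$.

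Two operations give the other values.
\begin{itemize}
\item Replacing a heavy vertex of a frame by two adjacent light vertices keeps the weights of all cycles. It adds $4$ to $v(G)$ and $2$ to $D(G)$.
\item Each $G_x$ in Lemma~\ref{assemble} has a non-terminal vertex of degree $3$. Deleting such vertices from $d$ different graphs $G_x$ subtracts $d$ from $v(G)$ and adds $3d$ to $D(G)$.
\end{itemize}
For Loeschian $N\ge3$, Lemma~\ref{frameA} gives $(n,D)=(7N-9,48)$, and one deletion gives $(n,D)=(7N-10,51)$. For $k\ge2$, Lemma~\ref{frameB} gives $(n,D)=(7k+2,50)$. With $i$ replacements and $d$ deletions we obtain the following pairs.
\[
\begin{array}{c|ccccccc}
(i,d)&(0,2)&(0,1)&(0,0)&(2,0)&(1,2)&(1,1)&(1,0)\\\hline
n&7k&7k+1&7k+2&7k+10&7k+4&7k+5&7k+6\\
D&56&53&50&54&58&55&52
\end{array}
\]
These graphs cover all the remaining cases.
\end{proof}

\section{Notations and Preliminaries}

We use the contribution method of Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao~\cite{c6}. Their triangular-blocks are built from triangular faces. We build ours from all triangles, so that they do not depend on the drawing.

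Throughout this section and the next, $G$ is a plane graph satisfying the hypotheses of Theorem~\ref{core}. Every face of $G$ is bounded by a cycle. Since $\delta(G)\ge3$, \emph{two distinct faces never share two consecutive edges}.

\begin{definition}
Consider the smallest equivalence relation on $E(G)$ under which the three edges of every triangle are equivalent. The subgraphs formed by its classes are the \textbf{pieces} of $G$. An edge that lies in no triangle is a piece by itself, and is called \textbf{trivial}.
\end{definition}

\subsubsection*{The possible pieces}

A \emph{book} is the union of one or more triangles on a common edge. This edge is the \emph{spine}, and the other vertices are the \emph{pages}. In a single triangle any edge may serve as the spine. A book with two pages is a \emph{diamond}.

The \emph{fan} $\Phi$ consists of a path $pqrs$ and a vertex $h$ joined to all four of its vertices. Put $K_4^+=\Phi+qs$, and note that $W_4=\Phi+ps$ (see Figure~\ref{fig}). Two vertices of degree $2$ with the same neighbours are \emph{twins}. Let $\A$ consist of $\Phi$, $K_4^+$, $W_4$, $K_5^-$ and all graphs obtained from $\Phi$ or $K_4^+$ by adding twins of vertices of degree $2$.

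In a member of $\A$, a \emph{base edge} is an edge joining the two neighbours of a vertex of degree $2$. There are at most two base edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt,font=\small}]
\foreach \k/\x in {1/0,2/4.5,3/9}{
\node (h\k) at (\x,0) {$h$};
\node (p\k) at (\x-1,1) {$p$};
\node (q\k) at (\x-1,-1) {$q$};
\node (r\k) at (\x+1,-1) {$r$};
\node (s\k) at (\x+1,1) {$s$};
\draw[thick] (p\k)--(q\k)--(r\k)--(s\k) (h\k)--(p\k) (h\k)--(q\k) (h\k)--(r\k) (h\k)--(s\k);}
\draw[thick] (q2) .. controls (6.2,-2.6) and (7.1,-1.7) .. (s2);
\draw[thick] (p3)--(s3);
\end{tikzpicture}
\caption{The graphs $\Phi$, $K_4^+$ and $W_4$.}
\label{fig}
\end{figure}

A path is \emph{chorded} if two vertices at distance two along it are adjacent. Suppose that a chorded path of length $k$ and a path of length $6-k$ have the same ends and no other common vertex. Then together with the chord they form a $\Theta_6^2$. This is how we shall find all copies of $\Theta_6^2$.

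\begin{lemma}\label{paths}
Let $u,u'$ be distinct vertices of a graph in $\A$. They are joined by a chorded path of length $3$. Unless $uu'$ is a base edge, they are also joined by a chorded path of length $4$.
\end{lemma}

\begin{proof}
Up to symmetry, the following table covers all pairs in $\Phi$.
\[
\begin{array}{c|cccccc}
\text{pair}&h,p&h,q&p,q&p,r&p,s&q,r\\\hline
\text{length }3&hrqp&hsrq&phrq&pqhr&pqhs&qphr\\
\text{length }4&hsrqp&\text{base edge}&phsrq&pqhsr&pqhrs&qphsr
\end{array}
\]
For $K_4^+$ we also need the path $hpqsr$. For $W_4$ we also need $hpsrq$ and its mirror image. The graph $K_5^-$ has $W_4$ as a spanning subgraph.

In the remaining graphs, any two vertices that are not twins lie in a copy of $\Phi$ or $K_4^+$ with the same base edges. If $u,u'$ are twins, we may assume that their neighbours are $h$ and $q$, and we use $uhqu'$ and $uhrqu'$.
\end{proof}

\begin{lemma}\label{pieces}
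Every piece is an induced subgraph of $G$. It is a trivial edge, a book, a $K_4$ or a member of $\A$.
\end{lemma}

\begin{proof}
If a piece is a book, an edge of $G$ between two of its pages would belong to the piece. So books are induced. Let $T$ be a piece that is not a trivial edge, a book or a $K_4$.

We first find a fan in $T$. Some edge $ab$ of $T$ lies in at least two triangles. Since $T$ is larger than the book of all triangles on $ab$, we may assume that it has a triangle $axy$ with $x$ a page and $y\ne b$. If $y$ is not a page, then $y,x,b$, a second page and $a$ form a fan. If $y$ is a page, then $T$ properly contains a $K_4$, so it contains $K_4^+$ and hence a fan.

The five vertices of this fan induce $\Phi$, $K_4^+$, $W_4$ or $K_5^-$. All the induced edges are in $T$, since $h$ is adjacent to the other four vertices. So we may choose a maximal set $U$ with $G[U]\in\A$ and $G[U]\subseteq T$. If $G[U]\ne T$, then some vertex $v\notin U$ forms a triangle with an edge of $G[U]$. By Lemma~\ref{paths}, any two neighbours of $v$ in $U$ are the ends of a base edge. As there are at most two base edges, $v$ has exactly two neighbours in $U$. Then $G[U\cup\{v\}]$ is in $\A$ and lies in $T$, contrary to maximality.
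\end{proof}

A piece is \emph{solid} if it is a $K_4$ or a member of $\A$. An \emph{ear} of a piece $T$ is a path in $G$ with two distinct ends in $T$, and with no other vertex and no edge in $T$. Ears have length at least $2$. An ear of length $2$ has non-adjacent ends, by the definition of a piece.

\begin{lemma}\label{ears}
Let $T$ be a non-trivial piece.
\begin{enumerate}
\item No ear of length $4$ joins adjacent vertices of $T$.
\item If $T$ is solid, every cycle with an edge in $T$ and an edge outside $T$ has length at least $6$.
\item If $T$ is a book, an ear of length $3$ joins the ends of the spine. An ear of length $2$ exists only if $T$ is a diamond, and it joins the two pages.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every edge of $T$ lies in a triangle of $T$, so its ends are joined by a chorded path of length $2$.

(2) Any two vertices of $T$ are joined in $T$ by a chorded path of length $3$, and any two non-adjacent ones by a chorded path of length $4$. This is Lemma~\ref{paths} for $T\in\A$, and it is clear for $K_4$. So all ears have length at least $4$. The cycle contains an ear, and (1) completes the proof.

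(3) For a triangle this is clear. Otherwise let $ab$ be the spine and $x,y$ be two pages. The chorded paths $xaby$ and $xbya$ exclude ears of length $3$ that end at a page. An ear of length $2$ must join two pages, say $x$ and $y$. A third page $z$ would then give the chorded path $xazby$.
\end{proof}

\subsubsection*{Faces and contributions}

A face of $G$ is \emph{mixed} if its boundary has edges from at least two pieces. A mixed face is \emph{short} if its length is at most $5$. Its length is then $4$ or $5$, because a triangle lies in one piece.

\begin{lemma}\label{short}
The boundary of a short face has one of the following types.
\begin{enumerate}[label=(\alph*)]
\item All its edges are trivial.
\item It consists of a path of three trivial edges joining the ends of the spine $ab$ of a book, together with either $ab$ or a path $axb$ through a page $x$.
\item It is a $4$-cycle $xayz$, where $x,y$ are the pages of a diamond, $a$ is an end of its spine, and $xz$ and $yz$ are trivial.
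\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the boundary, and suppose that it has an edge in a non-trivial piece $T$. By Lemma~\ref{ears}(2), $T$ is a book. The edges of $C$ outside $T$ form ears of total length at most $4$. An ear of length $4$ is excluded by Lemma~\ref{ears}(1). Two ears of length $2$ would both join the pages of a diamond and so form all of $C$. Hence $C$ consists of one ear $P$ and a path in $T$. This path lies on the boundary of a face of $T$, so it is not of the form $xaby$ with $x,y$ pages and $ab$ the spine. By Lemma~\ref{ears}(3), $C$ has the shape described in (b) or (c).

It remains to show that the edges of $P$ are trivial. Complete $P$ to a $5$-cycle $C'$ by a path $axb$ or $xaby$ in $T$. No chord of $C'$ ends at an inner vertex of $P$, since that vertex would then be adjacent to both ends of an edge of $T$. So a triangle on an edge of $P$ would have its third vertex outside $C'$, and it would form a $\Theta_6^2$ with $C'$.
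\end{proof}

A vertex $v$ is a \emph{junction vertex} if the number $m(v)$ of pieces containing it is at least $2$. Let $J(T)$ be the number of junction vertices in a piece $T$. A \emph{hole} of $T$ is a face of $T$ that is not a face of $G$. A trivial edge has one hole, of length $2$.

By Lemma~\ref{pieces}, $G$ is not a single piece. Hence every piece $T$ has a hole, and $J(T)\ge2$ by $2$-connectivity. Every junction vertex of $T$ lies on a hole of $T$. Every vertex of degree at most $2$ in $T$ is a junction vertex. Put
\[
\eta(T)=\sum_{\text{holes $H$ of $T$}}(6-|H|).
\]

If $T$ is solid and has exactly one hole, its junction vertices cut the boundary of the hole into paths, called \emph{sides}. Each side runs along a single mixed face. A side is \emph{bent} if it has length at least $2$ and its ends are adjacent. Bent sides play the role of the bad cherries of~\cite{c6,theta6}. Let $\sigma(T)$ be the number of bent sides of $T$, with $\sigma(T)=0$ for all other pieces. Let $\sigma(F)$ be the number of bent sides along a mixed face $F$.

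\begin{definition}
The \textbf{contributions} of a piece $T$ and of a mixed face $F$ are
\begin{align*}
\beta(T)&=D(T)-36+3\bigl(\eta(T)+\sigma(T)\bigr),\\
\gamma(T)&=D(T)-48+4\bigl(\eta(T)+\sigma(T)\bigr)+3J(T),\\
\rho(F)&=|F|-6-\sigma(F).
\end{align*}
\end{definition}

\begin{lemma}\label{identities}
We have $\rho(F)=|F|-6$ if $F$ is short, and $\rho(F)\ge0$ for every other mixed face $F$. Moreover,
\begin{align}
D(G)-36&=\sum_T\beta(T)+3\sum_F\rho(F),\label{one}\\
D(G)-48&=\sum_T\gamma(T)+4\sum_F\rho(F)+3\sum_v\bigl(m(v)-2\bigr),\label{two}
\end{align}
where the sums run over all pieces, mixed faces and junction vertices.
\end{lemma}

\begin{proof}
Suppose that $\sigma(F)>0$. In the boundary of $F$, replace each bent side by the edge joining its ends. The new closed walk has no repeated vertex and still uses edges of at least two pieces, one of them solid. So it is a cycle, and its length is at least $6$ by Lemma~\ref{ears}(2). Hence $|F|\ge6+\sigma(F)$, and the first assertion follows.

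The holes and the mixed faces have the same total length. The faces of $G$ that are not mixed are exactly the faces of pieces that are not holes. Therefore
\[
\sum_T\bigl(\eta(T)+\sigma(T)\bigr)+\sum_F\rho(F)=6\bigl(\#\text{holes}-\#\text{mixed faces}\bigr)=6\Bigl(\sum_Tf(T)-f(G)\Bigr).
\]
By Euler's formula, every connected plane graph $X$ satisfies
\[
D(X)-36=11e(X)-18f(X),\qquad D(X)-48=17e(X)-24f(X)-6v(X).
\]
Apply these to $G$ and to each piece. Both identities now follow from $\sum_Te(T)=e(G)$, $\sum_Tv(T)=v(G)+\sum_v(m(v)-1)$ and $\sum_TJ(T)=\sum_vm(v)$.
\end{proof}

The weighting behind \eqref{one} is the one used in~\cite{guan}, and the weighting behind \eqref{two} is the one used in~\cite{theta6}. Our restrictions on $D(G)$ come from using the two together.

\section{Proof of Theorem \ref{core}}

We first list the pieces with small contribution. Next we show that a short face forces $D(G)\ge52$, except in some graphs with at most $11$ vertices. If there is no short face, all terms in \eqref{one} and \eqref{two} are non-negative, and comparing the two identities gives the structure of $G$.

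\begin{claim}\label{table}
Every piece has $\beta\ge0$ and $\gamma\ge0$. A piece with $\gamma\le3$ has exactly one hole and appears in the following table.
\[
\begin{array}{c|cccccccc}
T&K_5^-&W_4,\,K_4^+&K_5^-&K_4&\text{diamond}&K_2&\Phi&W_4,\,K_4^+\\\hline
J&3&2&2&3&2&2&2&3\\
\beta&0&4&3&3&7&5&8&4\\
\gamma&0&0&1&3&3&3&3&3
\end{array}
\]
In the second and fifth columns, the hole has length $4$ and the junction vertices are opposite on it.
\end{claim}

\begin{proof}
We go through the pieces given by Lemma~\ref{pieces}.
\begin{enumerate}
\item \textbf{A trivial edge.} Here $D=29$, $\eta=4$ and $J=2$, so $(\beta,\gamma)=(5,3)$.

\item \textbf{A triangle.} Here $D=33$, $\eta\ge3$ and $J=3$, so $\beta\ge6$ and $\gamma\ge6$.

\item \textbf{A diamond.} Here $D=37$ and the faces have lengths $3,3,4$. So $\beta=1+3\eta\ge7$ and $\gamma=4\eta+3J-11\ge3$. Equality means that the quadrilateral is the only hole and the pages are the only junction vertices.

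\item \textbf{$K_4$ or $K_5^-$.} Here $D=30$ or $27$, and all faces are triangles. Two or more holes give $\beta,\gamma\ge9$. With one hole, $\eta=3$ and $(J,\sigma)$ is $(3,0)$ or $(2,1)$. Accordingly $(\beta,\gamma)$ is $(3,3)$ or $(6,4)$ for $K_4$, and $(0,0)$ or $(3,1)$ for $K_5^-$.

\item \textbf{$W_4$ or $K_4^+$.} Here $D=34$, one face is a quadrilateral and the others are triangles. So $\beta\ge4$ and $\gamma=4(\eta+\sigma)+3J-14\ge0$. If $\gamma\le3$, then $\eta=2$, $\sigma=0$ and $J\le3$. When $J=2$, the condition $\sigma=0$ forces the junction vertices to be opposite on the hole.

\item \textbf{The fan $\Phi$.} Here $D=41$ and $\eta\ge1$, so $\beta\ge8$ and $\gamma=4(\eta+\sigma)+3J-7\ge3$. Equality means that $\eta+\sigma=1$ and $J=2$.

\item \textbf{Any other piece.} It contains two twins and has $D\ge38$. A cycle through two twins has length $4$, and any other cycle of the piece has length at most $5$. Both twins lie on holes, so there are two holes or there is a hole of length $4$. Thus $\eta\ge2$, which gives $\beta\ge8$ and $\gamma\ge4$.\qedhere
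\end{enumerate}
\end{proof}

\begin{claim}\label{apart}
If $G$ has a short face, but no trivial edge lies on two short faces, then $D(G)\ge52$.
\end{claim}

\begin{proof}
We redistribute the terms of \eqref{two}. A \emph{corner} is a pair of consecutive trivial edges on a short face. If there is a corner at $v$, then $m(v)\ge3$ because $\delta(G)\ge3$. The corners at $v$ are disjoint pairs, so there are at most $\lfloor m(v)/2\rfloor\le m(v)-2$ of them.

Hence each short face can take $3$ from each of its trivial edges and $3$ from the vertex of each of its corners, and no piece or vertex is left with a negative term. A face of type (a) or (b) takes at least $15$, and a face of type (c) takes $9$. Each starts with $4\rho\ge-8$.

If there is a face of type (a) or (b), we get $D(G)-48\ge7$. Otherwise there is a face of type (c). It ends with $1$, and its diamond has $\gamma\ge3$, so $D(G)-48\ge4$.
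\end{proof}

\begin{claim}\label{together}
Suppose that some trivial edge lies on two short faces, and that $D(G)\le51$. Then either $n=8$ and $D(G)=46$, or $n\le11$ and $D(G)\ge48$.
\end{claim}

\begin{proof}
This time we use \eqref{one}. Each trivial edge has $\beta=5$; let it give $5/2$ to each short face on which it lies. Starting from $3\rho$, a face of type (a) ends with $4$ or $19/2$, according as its length is $4$ or $5$. A face of type (b) ends with $3/2$ or $9/2$, and a face of type (c) ends with $-1$.

A \emph{patch} is either a face of type (a), or a book that shares an edge with a short face, together with all the short faces sharing an edge with it. By Lemma~\ref{short}, each short face is in exactly one patch. The \emph{value} of a patch is the total held by its faces, plus $\beta$ of its book if it has one. Let $\lambda$ be the number of trivial edges that lie on exactly one short face. Then
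\begin{equation}\label{budget}
\sum_{\text{patches}}\text{value}+\tfrac52\lambda\le D(G)-36\le15 .
\end{equation}
A diamond meets at most two faces of type (c), one along each half of its quadrilateral. These two faces share no edge, as otherwise they would share two consecutive edges. Since $\beta\ge6$ for books and $\beta\ge7$ for diamonds, every patch has value at least $4$.

\medskip\noindent\textbf{The possible patches.}
Suppose that the book of a patch has more than one hole. Then $\beta\ge15$, and $\beta\ge16$ if it is a diamond. If the patch has a face of type (b), its value exceeds $15$. If not, its value is at least $14$, and the hypothesis of the claim forces a second patch. Both cases contradict \eqref{budget}.

So the book has one hole, and all its pages lie on that hole. It is therefore a triangle, or a diamond whose hole is the quadrilateral. A face of type (b) cannot contain a path $axb$ through a page, since $x$ would have degree $2$ in $G$. So such a face contains the spine. It is then a $4$-face, and the book is a triangle.

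Two faces of type (b) on the same triangle $abc$ share no edge. Indeed, let their trivial edges form the paths $ayzb$ and $ay'z'c$. No outside vertex has two neighbours in the triangle, so a common edge forces $y=y'$ and $z\ne z'$. Then $bzyz'c$ contradicts Lemma~\ref{ears}(1).

Thus no trivial edge lies on two faces of one patch, and the patches are as follows.
\begin{center}
\begin{tabular}{c|l|c|c}
name&patch&value&trivial edges\\\hline
$Q$&$4$-face of type (a)&$4$&$4$\\
$R$&$5$-face of type (a)&$19/2$&$5$\\
$S_1$&diamond with one face&$6$&$2$\\
$S_2$&diamond with two faces&$5$&$4$\\
$U_i$&triangle with $i$ faces&$6+3i/2$&$3i$
\end{tabular}
\end{center}
Call $Q$ and $S_2$ \emph{squares}. A square fills a disc bounded by a $4$-cycle of trivial edges. Two squares that share three edges share all four. There are at least two patches by hypothesis, and at most three by \eqref{budget}.

\medskip\noindent\textbf{Case 1: there are two patches.}
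Suppose first that each has a single face. These faces do not share two consecutive edges. So each has a trivial edge that is not shared, and a patch $Q$ has at least two. Each patch thus accounts for at least $17/2$ in \eqref{budget}, a contradiction.

Suppose next that one patch is $U_i$ with $i\ge2$. The two values add up to at least $13$, so $\lambda=0$. The other patch then has at least six trivial edges and value at least $9$, again a contradiction.

Hence one patch is $S_2$, and the other is $S_1$, $R$, $U_1$ or a square.
\begin{itemize}
\item For $S_1$ we have $\lambda\ge2$, and the left side of \eqref{budget} is at least $16$.
\item For $R$ we have $\lambda\ge1$, and the left side is at least $17$.
\item For $U_1$, the three trivial edges cannot all lie on the $4$-cycle of $S_2$, since the edge joining the ends of their path is not trivial. So $\lambda\ge3$, and the left side is at least $20$.
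\end{itemize}
So both patches are squares. Now \eqref{budget} gives $\lambda\le2$, so they have the same boundary and together form $G$. As $\delta(G)\ge3$, both contain a diamond. Therefore $n=8$, $e(G)=14$ and $D(G)=46$.

\medskip\noindent\textbf{Case 2: there are three patches.}
Each has value at most $7$, so it is a square or $S_1$. Hence $\lambda$ is even, and \eqref{budget} gives $\lambda=0$. Two patches $S_1$ would make the total value at least $16$. With exactly one patch $S_1$, the two squares would share exactly three edges, which is impossible.

So there are three squares, and they cover the sphere because $\lambda=0$. Their boundaries form a connected plane graph with $6$ edges and $3$ faces, hence with $5$ vertices. Thus $n\le5+3\cdot2=11$, and \eqref{budget} gives $D(G)\ge36+12$.
\end{proof}

\begin{claim}\label{noshort}
If $G$ has no short face, then $D(G)\ge48$ and $D(G)\ne49$. If moreover $D(G)=48$ or $51$, then $n=7N-9$ or $n=7N-10$, respectively, for some Loeschian number $N$.
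\end{claim}

\begin{proof}
All terms of \eqref{two} are non-negative, so $E:=D(G)-48\ge0$. Suppose that $E\le3$. Then $\rho(F)=0$ for every mixed face $F$, and every piece appears in the table of Claim~\ref{table}. Let $w$ and $j$ be the numbers of pieces in its second and third columns.

Suppose first that no piece has $\gamma=3$ and that $m(v)=2$ for every junction vertex. Then \eqref{two} gives $E=j$, and \eqref{one} gives $12+j=4w+3j$. Hence $j=6-2w$ is even. So either $E=2$, or $E=j=0$ and $w=3$.

Otherwise $E=3$, $j=0$, and exactly one piece or vertex contributes $3$ to \eqref{two}. By \eqref{one}, its contribution to that identity is $15-4w$, which is congruent to $3$ modulo $4$. A vertex contributes nothing to \eqref{one}. So the table leaves two possibilities: a $K_4$ with $w=3$, or a diamond with $w=2$.

We have shown that $E\ne1$. We have also shown that if $E\in\{0,3\}$, then $G$ has the following structure.
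\begin{itemize}
\item Every piece has one hole, and every junction vertex lies in exactly two pieces.
\item Exactly three pieces have a hole of length $4$, and each of them has two junction vertices, opposite on the hole.
\item The other pieces, say $t$ in number, have a triangular hole with three junction vertices.
\item There are no bent sides, so every mixed face has length $6$.
\item All pieces have five vertices, except that one piece has four when $E=3$.
\end{itemize}
There are $(3t+6)/2$ junction vertices and $2t+9-E/3$ other vertices. So $t$ is even, and writing $t+6=2N$ we get $n=7N-9-E/3$.

The complement of the hole of a piece is a closed disc, and these discs meet only at junction vertices. In each triangular disc, draw one new vertex with an arc to each of the three junction vertices. In each quadrilateral disc, draw two new vertices joined by a double edge, and join them by one arc each to the two junction vertices. The arcs pair up at the junction vertices and form a connected cubic plane multigraph with $2N$ vertices.

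Its faces are three digons and one face for each mixed face $F$ of $G$. A stretch of length $1$ or $2$ of the boundary of $F$ between consecutive junction vertices accounts for one or two new vertices, respectively. So the face corresponding to $F$ has length $6$. We have obtained a $(2,6)$-map, and $N$ is Loeschian by Lemma~\ref{hex}.
\end{proof}

Claims~\ref{apart}, \ref{together} and~\ref{noshort} cover all cases, and together they prove Theorem~\ref{core}.\qed

\section{Proof of Theorem \ref{main}}

A $\Theta_6$-free graph is $\Theta_6^2$-free. By Theorem~\ref{lower}, it therefore remains to prove the upper bounds for $\Theta_6^2$-free planar graphs.

We use two facts about $c$. First,
\begin{equation}\label{cval}
18n-7c(n)=18+9q+\varepsilon_r\quad\text{for }n=4q+r+1,\qquad(\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_3)=(0,11,15,12).
\end{equation}
Second, checking the residues modulo $4$ shows that
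\begin{equation}\label{super}
c(n_1)+c(n_2)\le c(n_1+n_2-1).
\end{equation}
When $n_1+n_2-1\equiv1\pmod4$, equality in \eqref{super} requires $n_1\equiv n_2\equiv1\pmod4$.

A graph on $n\ge3$ vertices that is not $2$-connected is the union of two subgraphs $G_1,G_2$ with exactly one common vertex and with orders $2\le n_1,n_2<n$. We call this a \emph{splitting}.

\begin{lemma}\label{small}
Let $G$ be a $\Theta_6^2$-free planar graph with $n\le14$ vertices. Then $e(G)\le c(n)$. If $n\in\{5,9,13\}$ and $e(G)=c(n)$, then $G$ is connected and each of its blocks is a $K_5^-$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\le5$ the statement follows from planarity, so let $n\ge6$. If $G$ has a splitting, both assertions follow from \eqref{super}. So assume that $G$ is $2$-connected.

Suppose that $\delta(G)\ge3$. For $n=6,\dots,14$, the values of $18n-7c(n)$ are
\[
38,\ 42,\ 39,\ 36,\ 47,\ 51,\ 48,\ 45,\ 56.
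\]
Theorem~\ref{core} gives $D(G)\ge46$. Hence $e(G)\le c(n)$ for $n\le13$, with strict inequality for $n=9$ and $n=13$. For $n=14$, the number $D(G)$ is a multiple of $7$, is at least $48$ and is not $49$. So $D(G)\ge56$, as required.

Now suppose that $G$ has a vertex $v$ of degree $2$, so that $e(G)\le c(n-1)+2$. The difference $c(n)-c(n-1)$ is $1,2,3,3$ for $n\equiv2,3,0,1\pmod4$, respectively. So we are done unless $n\in\{6,10,14\}$ and $e(G-v)=c(n-1)$. In that case $G-v$ has $q\le3$ blocks, each a $K_5^-$.

Since $G$ is $2$-connected, these blocks form a chain $B_1,\dots,B_q$. More precisely, there are distinct vertices $x_0,\dots,x_q$ with $x_{i-1},x_i\in B_i$ such that $x_0$ and $x_q$ are the neighbours of $v$. The vertices $x_{i-1}$ and $x_i$ are joined by a path outside $B_i$. They must be adjacent, or $G$ would contain a subdivision of $K_5$.

Hence $x_1\cdots x_qvx_0$ is a path of length $q+1$ that meets $B_1$ only in its ends. In $B_1$, the ends are joined by a chorded path of length $5-q$. This follows from Lemma~\ref{paths} if $q\le2$, and from a triangle on $x_0x_1$ if $q=3$. So $G$ contains $\Theta_6^2$, a contradiction.
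\end{proof}

\begin{lemma}\label{reduce}
Let $G$ be a $\Theta_6^2$-free planar graph with $n\ge14$ vertices. Then $D(G)\ge48$. If $D(G)\le51$, then $G$ is $2$-connected and $\delta(G)\ge3$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=14$, Lemma~\ref{small} gives $D(G)\ge56$. Let $n\ge15$. If some vertex $v$ has degree at most $2$, then $D(G)\ge D(G-v)+4\ge52$.

Suppose that $G$ has a splitting with $n_1\ge n_2$. If $n_1\le13$, then $e(G)\le c(n)$ by Lemma~\ref{small} and \eqref{super}, and \eqref{cval} gives $D(G)\ge54$. If $n_1\ge14$, then $D(G_1)\ge48$. Also $D(G_2)\ge27$, by induction or by Lemma~\ref{small} and \eqref{cval}. Hence $D(G)=D(G_1)+D(G_2)-18\ge57$.

In the remaining case $G$ is $2$-connected with $\delta(G)\ge3$, and Theorem~\ref{core} gives $D(G)\ge48$.
\end{proof}

We can now prove Theorem~\ref{main}. For $n\le13$ the upper bound is Lemma~\ref{small}. Let $G$ be a $\Theta_6^2$-free planar graph with $n\ge14$ vertices. By Lemma~\ref{reduce} and Theorem~\ref{core}(2), $D(G)$ has the following properties.
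\begin{itemize}
\item It is at least $48$, and it is not $49$.
\item It is not $48$ unless $\frac{n+9}{7}$ is Loeschian.
\item It is not $51$ unless $\frac{n+10}{7}$ is Loeschian.
\item It is congruent to $18n$ modulo $7$.
\end{itemize}
The smallest integer with these properties is $\mu(n)$. Therefore $e(G)\le\frac{18n-\mu(n)}{7}$.\qed

\section{Concluding Remarks and Open Problems}\label{last}

No prime $p\equiv2\pmod3$ divides a Loeschian number exactly once, and the reciprocals of these primes have a divergent sum. So the Loeschian numbers have density zero. By Theorem~\ref{main}, equality in Theorem~\ref{old} therefore holds only on a set of density zero. In particular, it does not hold throughout a residue class, although the result is quoted in that form in~\cite{chen}. The rounded bound $\lfloor\frac{18n-48}{7}\rfloor$ is too large by one on a set of density $3/7$, which begins with $14$, $21$, $25$ and $26$.

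The exception in Theorem~\ref{core}(1) does occur. Take a $4$-cycle $xzyz'$, draw a diamond with pages $x,y$ inside it, and draw a diamond with pages $z,z'$ outside it. This graph has $8$ vertices and $14$ edges. Deleting the two spines makes it bipartite, so each $5$-cycle uses exactly one spine. Such a cycle consists of the four vertices of one diamond and two trivial edges. Hence the graph is $\Theta_6^2$-free.

For the other member of $\Theta_6$, Theorem~\ref{guan}(1) gives a bound that is attained infinitely often. We do not know the exact value in general.

\begin{problem}
Determine $\ex_{\p}(n,\Theta_6^1)$ for all large $n$. Is $45n-17\ex_{\p}(n,\Theta_6^1)$ eventually periodic?
\end{problem}

Theorem~\ref{main} shows that the corresponding quantity $\mu(n)$ for $\Theta_6$ and $\Theta_6^2$ is not eventually periodic.

\end{document}
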